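\documentclass[pre,fleqn,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pinning of the condensate in the zero-range process with random interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quenched disorder in the interaction of a zero-range process is known to restrict the exponents for which the critical density is finite. We prove that a condensate does form in the canonical ensemble, locate its onset, and determine its position and mass. It occupies one site selected by the disorder, which is not the site of largest local critical density. On $L$ sites its mass varies between samples on the scale $L^{2/3}$ according to Chernoff's law. Within a sample it fluctuates by only a bounded number of particles, with an explicit limit law. We also give a necessary and sufficient condition on the disorder for a finite critical density, and find the tail of the local critical densities.
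\end{abstract}

\maketitle

In a zero-range process, particles leave a lattice site at a rate set by its occupation number alone \cite{spitzer}. If this rate decays as $1+b/n^\sigma$ with $b>0$ and $0<\sigma<1$, the fluid phase can hold only a finite density $\rho_c$, and any further mass collects on one site \cite{evans,gss}. This makes the process a standard model for clustering in granular media, traffic and networks \cite{review}. For homogeneous rates the transition was described in detail by Armend\'ariz, Grosskinsky and Loulakis \cite{agl}. On $L$ sites the condensate appears at an excess mass of order $L^{1/(1+\sigma)}$. Its position is uniform, and its mass has Gaussian fluctuations of order $\sqrt L$. The condensate has also been analysed when the rates at each site are multiplied by a single random factor \cite{gl,mmu}.

Less is known when the disorder depends on the occupation number too. Grosskinsky, Chleboun and Sch\"utz \cite{gcs} introduced this model and showed that the critical density of a finite system is finite only for $\sigma<1/2$. They proposed that the excess mass then sits on the site of largest local critical density. Del Molino, Chleboun and Grosskinsky \cite{mcg} proved, under an exponential moment condition, that the critical density stays finite as $L\to\infty$. Both results concern grand-canonical measures. We know of no earlier proof that this model has a condensate at fixed particle number, or of any limit theorem for it.

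Here we first find the exact condition for a finite critical density (Theorem 1). The main result, Theorem 2, then describes the canonical measure from the critical point up to any supercritical density. The threshold has the same form as in \cite{agl}, but the position of the condensate, its fluctuations, the largest fluid cluster and the behaviour at the threshold all change. The proof reduces the condensate mass to a particle in a parabolic well with a random-walk potential. That problem is known as the toy model of a random-field interface, where the exponent $2/3$ is familiar (see \cite{toy} and references therein). The limit laws are those of Chernoff \cite{chernoff} and of Golosov's localization theorem for Sinai's walk \cite{golosov}.

Let $\Lambda$ be a periodic lattice of $L$ sites with occupation numbers $\eta_x$. Particles move according to an irreducible, translation invariant kernel. As in \cite{gcs}, a site holding $n\ge1$ particles emits one at rate
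\begin{equation}
g_x(n)=\exp\big(e_x(n)+b/n^\sigma\big),\qquad b\in\R,\ \sigma>0 .
\end{equation}
The $e_x(n)$ are iid with mean zero and variance $\delta^2\in(0,\infty)$, and $\P$ and $\E$ refer to this disorder. The stationary weights are
\begin{equation}
w_x(n)=e^{S_x(n)-V(n)},\qquad S_x(n)=-\sum_{k=1}^n e_x(k),\qquad V(n)=\sum_{k=1}^n\frac{b}{k^\sigma}.
\end{equation}
We write $\xi$ for a generic step of the random walk $S_x$. For $b>0$ and $\sigma<1$ the ratio $V(n)/n$ decreases, and $V(n)=an^{1-\sigma}+O(1)$ with $a=b/(1-\sigma)$.

Put $z_x=\sum_nw_x(n)\ge1$. If $z_x<\infty$, the critical marginal is $p_x=w_x/z_x$ and its mean is the local critical density $\rho_c^x$. Otherwise $\rho_c^x=\infty$. The critical density $L^{-1}\sum_x\rho_c^x$ of a finite system converges almost surely to $\rho_c=\E\rho_c^x\in(0,\infty]$. Where stated, we assume
\begin{equation}\label{cramer}
b>0,\qquad 0<\sigma<1/2,\qquad \E e^{\lambda|\xi|}<\infty\ \text{ for some }\lambda>0 ,
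\end{equation}
which includes uniform and Gaussian disorder of any strength. The letters $c,C$ denote positive constants that may change from line to line.

\medskip
\textbf{Theorem 1.} \textit{(a) $\rho_c<\infty$ if and only if $b>0$, $\sigma<1/2$ and $\E(\xi^+)^{2/(1-\sigma)}<\infty$.}

\textit{(b) Under (\ref{cramer}), as $n\to\infty$,}
\begin{equation}
\ln\P(\rho_c^x>n)=-(c_*+o(1))\,n^{1-2\sigma},\qquad c_*=\frac{a^2}{2\delta^2}.
\end{equation}

If $\P(\xi>u)$ is of order $u^{-\alpha}$ with $\alpha>2$, the critical interaction exponent in the thermodynamic limit is therefore $\min\{1/2,\,1-2/\alpha\}$. Part (b) shows that the algebraic tails seen numerically in \cite{gcs} are transient. The moment condition in (a) and its proof are of Baum--Katz type \cite{bk}.

\textbf{Proof.} We omit the index $x$. If $b\le0$ or $\sigma\ge1/2$, then $V(n)\le C\sqrt n$, and $z=\infty$ almost surely by the law of the iterated logarithm, as in \cite{gcs}. So let $b>0$ and $\sigma<1/2$. By the same law,
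\[
T=\max\{n\ge0:S(n)\ge V(n)/2\}
\]
is finite, and $p(n)\le e^{-V(n)/2}$ for $n>T$.
\begin{itemize}
\item \textit{Sufficiency in (a).} We have $\rho_c^x\le T+C$. The Fuk--Nagaev inequality \cite{fn}, in maximal form, states that for $u>0$ and $j\ge1$
\[
\P\Big(\max_{k\le n}S(k)\ge u\Big)\le n\P(\xi>u/j)+(3jn\delta^2/u^2)^j .
\]
Taking $n=2^{i+1}$ and $u=V(2^i)/2$ bounds $\P(2^i\le T<2^{i+1})$. Hence
\[
\E T\le C\sum_{i\ge0}\Big[4^i\,\P\big(\xi>c2^{i(1-\sigma)}\big)+2^{i-ij(1-2\sigma)}\Big].
\]
For $j>1/(1-2\sigma)$ this is finite under the moment condition.

\item \textit{Necessity in (a).} For $n\le k<2n$ consider the event that $\max_{j<k}|S(j)|\le V(2n)$ and the $k$th step exceeds $4V(2n)$. These events are disjoint. For large $n$, Kolmogorov's inequality shows that each has probability at least $\frac12\P(\xi>4V(2n))$. On each of them
\[
w(k)\ge e^{2V(2n)}\ge ne^{V(2n)}\ge\sum_{j<n}w(j),
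\]
so that $p([n,\infty))\ge1/2$. Thus $\E p([n,\infty))\ge\frac n4\P(\xi>4V(2n))$. The sum over $n$ diverges if the moment is infinite.

\item \textit{Upper bound in (b).} Fix $\eps\in(0,1)$. Since $\ln\E e^{\lambda\xi}=(1+o(1))\delta^2\lambda^2/2$ as $\lambda\to0$, the exponential Chebyshev inequality and a sum over $k$ give
\begin{equation}\label{upper}
\P\big(S(k)\ge(1-\eps)V(k)\text{ for some }k\ge n\big)\le e^{-[(1-\eps)^2c_*+o(1)]n^{1-2\sigma}} .
\end{equation}
Outside this event $p(k)\le e^{-\eps V(k)}$ for all $k\ge n$, so $\rho_c^x\le n+o(1)$.

\item \textit{Lower bound in (b).} The paths $S(\lfloor nu\rfloor)/V(n)$, $0\le u\le1$, satisfy a large deviation principle in the uniform norm with speed $V(n)^2/n$ and rate $\int_0^1\dot\varphi^2/(2\delta^2)$ \cite{mog}. Therefore
\begin{equation}\label{lower}
\P\Big(\max_{k\le n}\big|S(k)-(1+\eps)\tfrac knV(n)\big|<\tfrac{\eps^2}3V(n)\Big)\ge e^{-[(1+\eps)^2c_*+o(1)]n^{1-2\sigma}} .
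\end{equation}
As $V(k)\ge kV(n)/n$, on this event $w(k)\le w(n)e^{-\eps^2V(n)/3}$ for all $k\le(1-\eps)n$. Hence $p([0,(1-\eps)n])\le ne^{-\eps^2V(n)/3}$, and $\rho_c^x\ge(1-2\eps)n$ for large $n$.
\end{itemize}
Letting $\eps\to0$ proves (b). \hfill$\square$

\medskip
We now assume (\ref{cramer}) and fix the particle number $N$. Let $\nu=\prod_xp_x$ and $\Sigma_A=\sum_{x\in A}\eta_x$. The steady state is the quenched canonical measure $\pi_N=\nu(\,\cdot\mid\Sigma_\Lambda=N)$. We take $L\to\infty$ with $N=O(L)$ and
\begin{equation}
M=N-\rho_cL,\qquad t=L^{1/(1+\sigma)},\qquad M/t\to\gamma\in(-\infty,\infty] .
\end{equation}
Every fixed density above $\rho_c$ corresponds to $\gamma=\infty$.

The $j$th cumulant $\kappa_j^x$ of $p_x$ satisfies $|\kappa_j^x|\le C_j(1+T_x)^j$, so it has all moments by (\ref{upper}). Define
\begin{equation}
\kappa_j=\E\kappa_j^x,\qquad v=\kappa_2>0,\qquad r(\mu)=\sum_{j=0}^J\kappa_{j+1}\frac{\mu^j}{j!},\qquad J=\lceil1/\sigma\rceil ,
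\end{equation}
and let $r^{-1}$ be the inverse of $r$ near $\mu=0$. The threshold is
\begin{equation}\label{threshold}
\gamma_c=\min_{u>0}\Big(avu^{-\sigma}+\frac u2\Big)=\frac{1+\sigma}{2\sigma}\,u_c,\qquad u_c=(2\sigma av)^{1/(1+\sigma)} .
\end{equation}
The convex function $\psi(u)=u+vbu^{-\sigma}$ has $\psi(u_c)=\gamma_c$ and $\psi'(u_c)=(1+\sigma)/2$. For $\gamma_c\le\gamma<\infty$, let $u_*\ge u_c$ solve $\psi(u_*)=\gamma$ and put $\chi=\psi'(u_*)>0$. For $\gamma=\infty$ put $\chi=1$. Let $n_*$ be the integer part of the solution of
\begin{equation}\label{nstar}
n+L\,r(bn^{-\sigma})=N
\end{equation}
with $n/t\to u_*$, or with $n/M\to1$ if $\gamma=\infty$. This solution exists and is locally unique for large $L$, since the rescaled equation converges locally in $C^1$ to $\psi(u)=\gamma$, respectively $u=1$. At a fixed supercritical density $n_*=M-vbLM^{-\sigma}+O(L^{1-2\sigma})$. We also set
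\begin{equation}
m=(2\delta vL/\chi)^{2/3},\qquad h_0=(c_*^{-1}\ln L)^{1/(1-2\sigma)} .
\end{equation}
All these quantities are deterministic.

Two limit objects are needed. Chernoff's variable $\zeta$ is the almost surely unique maximizer of $B(u)-u^2$, where $B$ is a standard two-sided Brownian motion \cite{chernoff}. Golosov's valley $(D_j)_{j\in\Z}$ consists of two independent walks started from $D_0=0$. The walk $(D_j)_{j\ge1}$ has steps $-\xi$ and is conditioned to stay nonnegative. The walk $(D_{-j})_{j\ge1}$ has steps $\xi$ and is conditioned to stay positive. Each is defined by conditioning up to time $n$ and letting $n\to\infty$ \cite{golosov,bd}.

\medskip
\textbf{Theorem 2.} \textit{Assume (\ref{cramer}). For $\gamma\ge\gamma_c$ let $y$ be the site that maximizes $S_x(n_*)$, with ties broken by a fixed ordering. Limits of occupation numbers are in probability under the joint law of the disorder and of $\eta\sim\pi_N$.}
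\begin{itemize}
\item[(i)] \textit{If $\gamma<\gamma_c$, then $\max_x\eta_x/h_0\to1$.}

\item[(ii)] \textit{If $\gamma>\gamma_c$, then $\eta_y/n_*\to1$ and $\max_{x\ne y}\eta_x/h_0\to1$. The law of $\rho_c^y$ converges to that of $\rho_c^x$ at a fixed site.}

\item[(iii)] \textit{If $\gamma>\gamma_c$, there are integers $n_L$, depending only on the disorder, such that under $\P$}
\begin{equation}\label{main}
\left(\frac{n_L-n_*}{m},\ \big(\pi_N(\eta_y=n_L+j)\big)_{j\in\Z}\right)\Longrightarrow\left(\zeta,\ \Big(\frac{e^{-D_j}}{\sum_ie^{-D_i}}\Big)_{j\in\Z}\right).
\end{equation}
\textit{Here $\zeta$ and $D$ are independent, and the second component carries the total variation topology.}

\item[(iv)] \textit{If $\gamma=\gamma_c$, then in $\P$-probability}
\begin{equation}
\pi_N\Big(\max_x\eta_x>\frac{n_*}2\Big)-\mathbf 1\{S_y(n_*)>\Delta_L\}\to0,\qquad
\Delta_L=V(n_*)-\int_{N-n_*}^Nr^{-1}(K/L)\,dK .
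\end{equation}
\end{itemize}

Theorem 1(b) gives $\max_x\rho_c^x/h_0\to1$, whereas $\rho_c^y$ is tight by (ii). So with probability tending to one, the condensate is not on the site proposed in \cite{gcs}. By (iv), a sample at the threshold is either fluid or condensed, whereas the homogeneous canonical measure can be a mixture of the two phases \cite{agl}.

The proof has seven steps. The main difficulty is that the background has a positive effective chemical potential, at which the grand-canonical measures do not exist. We therefore tilt truncated marginals.

\medskip
\textbf{1. Regular samples.} Put $\ell=(\ln L)^2$ and $h=\lceil\ell^{3/(1-2\sigma)}\rceil$. Then $V(h)\ge c\ell^3$, and $\ell\sqrt k=o(V(k))$ uniformly in $k\ge h$. With probability tending to one,
\begin{align}
&|S_x(k)-S_x(j)|\le\ell\sqrt{k-j}\quad\text{and}\quad T_x\le h\qquad\text{for all }x\text{ and }0\le j<k\le N,\label{reg1}\\
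&\Big|\sum_x\kappa_j^x-L\kappa_j\Big|\le\ell\sqrt L\quad(j\le J+1),\qquad\sum_xp_x(0)p_x(1)\ge cL .\label{reg2}
\end{align}
The first bound follows from $\sup_n\E e^{\lambda|S(n)|/\sqrt n}<\infty$ for small $\lambda$, and a union bound over $O(L^3)$ triples. The second follows from (\ref{upper}), and (\ref{reg2}) from Chebyshev's inequality.

We call such samples regular. They satisfy $0\le\ln z_x\le2\ell\sqrt h$ and $\sum_{k>h}k^jp_x(k)\le e^{-\ell}$ for fixed $j$ and large $L$. All estimates below are uniform over regular samples, and over sets $A$ obtained from $\Lambda$ by deleting a bounded number of sites.

\medskip
\textbf{2. Tilting.} For $|\mu|\le h^{-2}$ let
\[
\phi_x(\mu)=\ln\sum_{k\le h}p_x(k)e^{\mu k},\qquad q_{x,\mu}(k)=p_x(k)e^{\mu k-\phi_x(\mu)}\quad(k\le h).
\]
Write $F_A=\sum_{x\in A}\phi_x$ and $q_\mu=\prod_xq_{x,\mu}$. Uniformly, $\phi_x=o(1)$ and $q_{x,\mu}(k)=(1+o(1))p_x(k)$ for $k\le h$. The variance of a law $q$ equals $\frac12\sum_{k,k'}q(k)q(k')(k-k')^2$, so (\ref{reg2}) gives
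\begin{equation}\label{F}
F_A(0)=o(1),\qquad F_A'(0)=\rho_cL+O(\ell\sqrt L),\qquad F_A''(\mu)=(1+o(1))vL .
\end{equation}
For $\mu=O(t^{-\sigma})$, Taylor's formula gives the sharper estimate $F_A'(\mu)=Lr(\mu)+O(\ell\sqrt L)$. Indeed, the remainder is $O(Lh^{J+2}|\mu|^{J+1})=O(h^{J+2})$.

Let $I_A(K)=\max_{|\mu|\le h^{-2}}[\mu K-F_A(\mu)]$. For $K=\rho_cL+O(t)$ the maximizer is $I_A'(K)$ and solves $F_A'(\mu)=K$. The preceding estimates yield
\begin{align}
&I_A'(K)=r^{-1}(K/L)+O(\ell/\sqrt L),\qquad I_A''(K)=\frac{1+o(1)}{vL},\label{I1}\\
&I_A(K)=I_\Lambda(K)+o(1)=\frac{(K-\rho_cL)^2}{2vL}+o(t^{1-\sigma}).\label{I2}
\end{align}
For such an integer $K$ and $\mu=I_A'(K)$ we have the local limit theorem
\begin{equation}\label{llt}
q_\mu(\Sigma_A=K)=(1+o(1))/\sqrt{2\pi vL}.
\end{equation}
To see this, note that the summands are bounded by $h=o(\sqrt L)$, so the central limit theorem holds. The characteristic function of $q_{x,\mu}$ at $\theta$ has squared modulus at most $1-2q_{x,\mu}(0)q_{x,\mu}(1)(1-\cos\theta)$. By (\ref{reg2}), that of the sum is bounded by $e^{-cL\theta^2}$ on $[-\pi,\pi]$. Fourier inversion and dominated convergence give (\ref{llt}).

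Next we raise the cutoff. Fix $\eps>0$, and let $H\ge h$, $|\mu|\le h^{-2}$ and $\mu\le(1-\eps)V(H)/H$. For $h<k\le\min(H,N)$,
\[
p_x(k)e^{\mu k}\le e^{\ell\sqrt k-\eps V(k)}\le e^{-\eps V(k)/2},
\]
and these terms sum to at most $e^{-\ell}$. Expanding the product over sites, we obtain for all $K\le N$
\begin{equation}\label{tilt}
\nu\Big(\Sigma_A=K,\ \max_A\eta\le H\Big)=e^{F_A(\mu)-\mu K}\big[q_\mu(\Sigma_A=K)+O(Le^{-\ell})\big].
\end{equation}
The error term is exactly the contribution of configurations with $\max_A\eta>h$.

\medskip
\textbf{3. The largest cluster to leading order.} In this step and the next, $K\le N$ is any sequence of integers with $(K-\rho_cL)/t\to\gamma$.
\begin{itemize}
\item For finite $\gamma$, set $(s,\beta,\omega)=(t,\gamma,v)$. Let $f_*$ be the minimum and $\mathcal U$ the set of minimizers of
\[
f(u)=au^{1-\sigma}+\frac{(\gamma-u)^2}{2v},\qquad u\ge0 .
\]
We have $f(u)-f(0)=\frac uv(avu^{-\sigma}+\frac u2-\gamma)$ and $vf'=\psi-\gamma$. Hence $\mathcal U$ is $\{0\}$, $\{0,u_c\}$ or $\{u_*\}$ according as $\gamma$ is below, at or above $\gamma_c$.
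\item For $\gamma=\infty$, set $(s,\beta,\omega)=(K-\rho_cL,1,0)$, $f_*=a$ and $\mathcal U=\{1\}$.
\end{itemize}
We claim that under $\nu(\,\cdot\mid\Sigma_A=K)$ the distance from $\max_A\eta/s$ to $\mathcal U$ tends to zero in probability.

For a lower bound, put $\lfloor us\rfloor$ particles on one site, with $u\in\mathcal U$. Applying (\ref{I2})--(\ref{tilt}) with $H=h$ to the other sites gives
\[
\nu(\Sigma_A=K)\ge e^{-(f_*+o(1))s^{1-\sigma}} .
\]
For an upper bound, fix $u\ge0$ and $\lambda<au^{-\sigma}$, with $\lambda$ unrestricted if $u=0$. Sum over the site holding the maximum, and apply (\ref{F}) and (\ref{tilt}) to the other sites, with $\mu=\lambda s^{-\sigma}$ and $H/s$ slightly above $u$. Uniformly for $n/s$ in a neighbourhood of $u$,
\[
\nu\Big(\Sigma_A=K,\ \max_A\eta=n\Big)\le\exp\Big\{-s^{1-\sigma}\Big[a\Big(\frac ns\Big)^{1-\sigma}+\lambda\Big(\beta-\frac ns\Big)-\frac{\omega\lambda^2}2+o(1)\Big]\Big\}.
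\]
Large values of $n/s$ are excluded by $p_x(n)\le e^{-V(n)/2}$. By compactness it suffices to show that
\[
\Phi(u):=au^{1-\sigma}+\sup_{\lambda<au^{-\sigma}}\Big[\lambda(\beta-u)-\frac{\omega\lambda^2}2\Big]>f_*\qquad\text{for }u\notin\mathcal U .
\]
\begin{itemize}
\item If $\gamma=\infty$, then $\Phi(u)=au^{-\sigma}>a$ for $u<1$, and $\Phi(u)\ge au^{1-\sigma}>a$ for $u>1$.
\item If $\gamma$ is finite and $(\gamma-u)/v\le au^{-\sigma}$, then $\Phi(u)=f(u)>f_*$.
\item Otherwise there is $\bar u\in(u,\gamma)$ with $(\gamma-\bar u)/v=a\bar u^{-\sigma}$. Then $\Phi(u)$ and $\Phi(\bar u)$ are the values of $\lambda\gamma-v\lambda^2/2$ at $\lambda=au^{-\sigma}$ and $\lambda=a\bar u^{-\sigma}$. This function increases for $\lambda<\gamma/v$, so $\Phi(u)>\Phi(\bar u)=f(\bar u)\ge f_*$.
\end{itemize}
The claim follows.

\medskip
\textbf{4. The fluid branch.} Let $\gamma$ be finite, and choose $\theta>0$ with $\gamma/v<a\theta^{-\sigma}$. Then (\ref{tilt}) applies with $\mu=I_A'(K)$ and $H=\lfloor\theta t\rfloor$, and gives
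\begin{equation}\label{fluid}
\nu\Big(\Sigma_A=K,\ \max_A\eta\le\theta t\Big)=\frac{1+o(1)}{\sqrt{2\pi vL}}\,e^{-I_A(K)} .
\end{equation}
Conditioned on this event, the law on $A$ is within $o(1)$ of $q_\mu(\,\cdot\mid\Sigma_A=K)$ in total variation. If $\gamma<\gamma_c$, Step 3 lets us drop the restriction on the maximum in both statements. Since the sequence $K$ was arbitrary, they then hold uniformly for $(K-\rho_cL)/t$ in compact subsets of $(-\infty,\gamma_c)$.

Fix $\eps'\in(0,1)$. Apply (\ref{upper}) at $n=\lceil(1+\eps')h_0\rceil$ and (\ref{lower}) at $n=\lfloor(1-\eps'/2)h_0\rfloor$, with $\eps$ small compared with $\eps'$. The first probability is $o(1/L)$ and the second is much larger than $1/L$. Also $V(h_0)\gg\ln L$. So with $\P$-probability tending to one,
\[
\sum_xp_x\big(\eta_x>(1+\eps')h_0\big)\le\frac1L,\qquad p_x\big(\eta_x<(1-\eps')h_0\big)\le\frac1L\ \text{ for at least two sites }x .
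\]
Now $q_{x,\mu}\le2p_x$, and conditioning on $\Sigma_A=K$ multiplies probabilities by at most $C\sqrt L$, by (\ref{llt}). Thus $\max_A\eta/h_0\to1$ on the fluid branch, uniformly over $A=\Lambda$ and $A=\Lambda\setminus\{x\}$. This proves (i).

\medskip
\textbf{5. The condensed branch.} Return to $N$ particles and let $\gamma\ge\gamma_c$. With $A=\Lambda\setminus\{x\}$, put
\[
Z_x(k)=\nu(\eta_x=n_*+k,\ \Sigma_\Lambda=N)=p_x(n_*+k)\,\nu(\Sigma_A=N-n_*-k).
\]
The scaled excess $(M-n_*)/t$ of the background tends to $vbu_*^{-\sigma}\le\gamma_c-u_c$, or to $0$ if $\gamma=\infty$. The background is thus strictly below the threshold. For small $\theta$ and $|k|\le\theta t$, Step 4 gives
\begin{equation}\label{reduction}
Z_x(k)=(1+o(1))\,Z_x(0)\,e^{X_x(k)-G_x(k)},
\end{equation}
where $X_x(k)=S_x(n_*+k)-S_x(n_*)$ and
\[
G_x(k)=V(n_*+k)-V(n_*)+I_A(N-n_*-k)-I_A(N-n_*).
\]
By (\ref{nstar}) and (\ref{I1}), $I_A'(N-n_*)=bn_*^{-\sigma}+O(\ell/\sqrt L)$. Moreover $b\sigma vLn_*^{-1-\sigma}\to1-\chi$. Using (\ref{I1}) once more,
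\begin{equation}\label{slope}
G_x(k+1)-G_x(k)=\frac{k}{vL}\big[\chi+o(1)+O(|k|/t)\big]+O(\ell/\sqrt L).
\end{equation}
Let $W=\lceil\ell L^{2/3}\rceil$, which is $o(t)$ because $\sigma<1/2$. For $W<|k|\le\theta t$ with $\theta$ small, we have $G_x(k)\ge ck^2/L$ and $|X_x(k)|\le\ell\sqrt{|k|}\le\ell^{-1/2}k^2/L$. Hence
\begin{equation}\label{far}
Z_x(k)\le e^{-L^{1/3}}Z_x(0).
\end{equation}

If $\gamma=\infty$, we also need (\ref{far}) for $\theta t<|k|\le\theta'M$ with some $\theta'>0$. For $|d|\ge\theta t/2$ and $\rho_cL+d\le N$,
\[
\nu(\Sigma_A=\rho_cL+d)\le e^{-c|d|^{1-\sigma}},\qquad c=c(\theta).
\]
Indeed, configurations with $\max_A\eta>|d|$ are controlled by $p_x(n)\le e^{-V(n)/2}$. For the others, use (\ref{F}) and (\ref{tilt}) with $\mu=\lambda\,\mathrm{sgn}(d)|d|^{-\sigma}$ and small $\lambda>0$, noting that $L\le(2|d|/\theta)^{1+\sigma}$. Now take $d=M-n_*-k$. Since $M-n_*=o(t)$, we have $\nu(\Sigma_A=N-n_*)=e^{-o(t^{1-\sigma})}$, and therefore
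\[
\ln\frac{Z_x(k)}{Z_x(0)}\le\ell\sqrt{|k|}+C|k|M^{-\sigma}-c|k|^{1-\sigma}+o(t^{1-\sigma}).
\]
For small $\theta'$ this is at most $-c|k|^{1-\sigma}/2$. As $t^{1-\sigma}\gg L^{1/3}$, we again obtain (\ref{far}).

Combine (\ref{far}) with Step 3 and $Z_x(0)\le\nu(\Sigma_\Lambda=N)$. For $\gamma>\gamma_c$, the maximum lies within $W$ of $n_*$ with $\pi_N$-probability $1-o(1)$. For $\gamma=\gamma_c$, the only other possibility is the fluid branch (\ref{fluid}).

\medskip
\textbf{6. The condensate site.} By (\ref{reg1}), (\ref{I2}) and (\ref{fluid})--(\ref{slope}), for all $x$ and $|k|\le W$,
\begin{equation}\label{site}
\ln Z_x(k)=S_x(n_*)-V(n_*)-I_\Lambda(N-n_*)+O(\ell^2L^{1/3}).
\end{equation}
Cram\'er's theorem states that $\P(S(n)>u\delta\sqrt n)$ is asymptotic to the standard Gaussian tail, uniformly for $0\le u=o(n^{1/6})$ \cite{petrov}. So the largest of the $L$ independent values $S_x(n_*)$ behave as Gaussian extremes. After centring and division by $\delta\sqrt{n_*/(2\ln L)}$, they converge to a Poisson process with intensity $e^{-u}du$.

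Put $\Gamma=\sqrt{n_*}/\ell$. With probability tending to one, $S_y(n_*)$ therefore exceeds all other values by at least $\Gamma$, and differs from any given deterministic level by at least $\Gamma$. Since $\sigma<1/2$,
\[
\Gamma\ge cL^{1/(2+2\sigma)}/\ell\gg\ell^2L^{1/3}.
\]
\begin{itemize}
\item Let $\gamma>\gamma_c$. By (\ref{site}), $\sum_{x\ne y}\sum_{|k|\le W}Z_x(k)=o(Z_y(0))$. So $|\eta_y-n_*|\le W$ with probability tending to one. Given $\eta_y$, Step 4 applies to the other sites and determines their maximum.

By (\ref{reg1}) and the gap $\Gamma$, with probability tending to one $y$ is also the maximizer of $S_x(n_*)-S_x(h)$. That maximizer is independent of all $e_x(k)$ with $k\le h$. These variables determine $\phi_x'(0)$, which equals $\rho_c^x+o(1)$ uniformly in $x$. This gives the limit law of $\rho_c^y$ and proves (ii).

\item Let $\gamma=\gamma_c$. The weight of the condensed branch lies between $Z_y(0)$ and $\sum_x\sum_{|k|\le W}Z_x(k)$. By (\ref{I1}), (\ref{fluid}) and (\ref{site}), the logarithm of its ratio to the fluid weight is
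\[
S_y(n_*)-\Delta_L+O\big(\ell^2L^{1/3}+\ell t/\sqrt L\big).
\]
The error is $o(\Gamma)$ because $t/\sqrt L=t^{(1-\sigma)/2}$. With probability tending to one $|S_y(n_*)-\Delta_L|\ge\Gamma$, which proves (iv).
\end{itemize}

\medskip
\textbf{7. The condensate mass.} Let $\gamma>\gamma_c$, and let $y'$ maximize $S_x(n_*-W)$. Since $\ell\sqrt W=o(\Gamma)$, we have $\P(y=y')\to1$. The choice of $y'$ does not involve any step after time $n_*-W$. So $X=X_{y'}$ is an unconditioned two-sided random walk on $[-W,W]$ with steps $\xi$.

Put $G=G_{y'}$. By (\ref{reduction}), the law of $\eta_y-n_*$ agrees, up to $o(1)$ in total variation, with the probability measure $Q$ on $[-W,W]\cap\Z$ proportional to $e^{X(k)-G(k)}$. On this range (\ref{slope}) reads
\begin{equation}\label{slope2}
G(k+1)-G(k)=(2\delta+o(1))\,k\,m^{-3/2}+o(m^{-1/2}).
\end{equation}
We use only this deterministic estimate, so any dependence between $G$ and $X$ is harmless.

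\textit{The scale $m$.} For fixed $U\ge1$ and $|k|\ge Um$ we have $G(k)\ge\delta k^2m^{-3/2}/2$. Kolmogorov's inequality on dyadic blocks shows that $X(k)\le\delta k^2m^{-3/2}/4$ for all these $k$, except with probability $O(U^{-3})$. Their total weight then tends to zero, while $k=0$ has weight one.

By Donsker's theorem and Skorokhod's representation, we may assume that $X(\lfloor mu\rfloor)/(\delta\sqrt m)\to B(u)$ locally uniformly. Also $G(\lfloor mu\rfloor)/(\delta\sqrt m)\to u^2$. Uniqueness of the maximizer $\zeta$ of $B(u)-u^2$ now gives
\begin{equation}\label{macro}
Q(|k-m\zeta|>\eps m)\to0\quad\text{in probability, for every }\eps>0 .
\end{equation}

\textit{Removing the parabola.} On either side of its maximum over a compact interval, Brownian motion is a meander, whose law is absolutely continuous with respect to that of the three-dimensional Bessel process \cite{meander}. By time inversion and transience, that process divided by time tends to infinity at time zero. Hence the drop from the maximum, divided by the distance to the maximizer, tends to infinity. By the Cameron--Martin theorem the same holds for $B(u)-u^2$ at $\zeta$, and $\zeta$ has no atoms. Since $u^2$ is locally Lipschitz, $\zeta$ is almost surely a strict local maximizer of $B$ itself.

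For a compact interval $\mathcal I$, let $E_{\mathcal I}$ be the event that $\zeta$ is interior to $\mathcal I$ and is the unique maximizer of $B$ on $\mathcal I$. For a sufficiently fine finite partition of a large interval, these disjoint events have total probability arbitrarily close to one. It therefore suffices to prove (\ref{main}) on each $E_{\mathcal I}$.

\textit{The valley.} We use the following facts about a nondegenerate centred walk of finite variance started at $u\ge0$ \cite{walks}. Let $P_u(n)$ be the probability that it stays nonnegative at times $1,\dots,n$. Then $\sqrt nP_u(n)$ has a positive limit and is at most $C(1+u)$. Conditioned on this event, the diffusively rescaled path converges to the Brownian meander. The same statements hold for staying positive.

Apply the Markov property at a fixed time and use dominated convergence. It follows that any fixed number of initial steps of the conditioned walk converge in law, and are asymptotically independent of the rescaled path.

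Let $\tau$ be the leftmost maximizer of $X$ on $m\mathcal I$, and put $\hat D_j=X(\tau)-X(\tau+j)$. Given $\tau$, the right and left parts of $\hat D$ within $m\mathcal I$ are independent walks conditioned to stay nonnegative and positive, respectively. They are independent of the steps outside $m\mathcal I$. Since $\tau/m$ converges to an interior point of $\mathcal I$, the pair $(\hat D,B)$ converges in law to $(D,B)$ with $D$ independent of $B$. Here $\hat D$ converges in the sense of finite-dimensional distributions.

\textit{Tightness.} By (\ref{slope2}), the increments of $G$ on $m\mathcal I$ are bounded by $C_0/\sqrt m$ for some $C_0$. Condition on $\tau$, and consider a side of length $n\ge4\eps m$. For $i\le\eps m$, stop at the first $j\in[i,2i]$ with $\hat D_j\le C_0j/\sqrt m+j^{1/4}$. By the Markov property, such a $j$ exists with probability at most
\[
\frac{P_0(i)}{P_0(n)}\cdot\frac{C(1+i/\sqrt m+i^{1/4})}{\sqrt{n/2}}\le C\big(i^{-1/4}+\sqrt{i/m}\big).
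\]
Sum over $i=R,2R,4R,\ldots\le\eps m$ and over the two sides. Outside an event of probability $C(R^{-1/4}+\sqrt\eps)$,
\begin{equation}\label{tight}
Q(\tau+j)\le Q(\tau)\,e^{-|j|^{1/4}}\qquad\text{for }R\le|j|\le\eps m .
\end{equation}
The probability that a side is shorter than $4\eps m$ vanishes as $L\to\infty$ and then $\eps\to0$. In the limit, the same estimate gives $D_j\ge|j|^{1/4}$ for all large $|j|$, so $\sum_je^{-D_j}<\infty$ almost surely.

For fixed $j$ we have $Q(\tau+j)/Q(\tau)=e^{-\hat D_j+o(1)}$. On $E_{\mathcal I}$ we have $\tau/m\to\zeta$, so (\ref{macro}) controls the range $|j|>\eps m$. Let $L\to\infty$, then $R\to\infty$ and $\eps\to0$ in (\ref{tight}). Since $E_{\mathcal I}$ depends only on $B$, this gives (\ref{main}) on $E_{\mathcal I}$, with $n_*+\tau$ in place of $n_L$.

Finally, define $n_L$ as the leftmost maximizer of $S_y$ within distance $\ell$ of the smallest mode of $\eta_y$ under $\pi_N$. On $E_{\mathcal I}$ the distance from this mode to $n_*+\tau$ is tight. Hence $n_L=n_*+\tau$ there, up to an event of vanishing probability. Summing over the partition and refining it proves (iii). \hfill$\square$

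\medskip
Interaction disorder thus changes the condensed phase even where it leaves the transition in place. The condensate is pinned to the site whose rates have the smallest product up to the condensate mass, although that site is typical at small occupation numbers. Its mass is pinned too, at a peak of the random walk $S_y$. By particle conservation, the total mass of the other $L-1$ sites then fluctuates by only $O(1)$ within a sample, instead of by order $\sqrt L$. This holds for arbitrarily small $\delta>0$. Theorem 2 uses an exponential moment and concerns the steady state. The structure of the condensate for heavy-tailed disorder, and the time it needs to reach the site $y$, remain open.

\end{document}
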